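\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cy}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\iv}{^{-1}}
\newcommand{\spa}{\operatorname{space}}

\begin{document}

\title{Space functions of groups via three HNN extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Olshanskii proved that if a deterministic Turing machine solves the word problem of a
finitely generated group $H$ in space $f(n)$, then $H$ embeds in a finitely presented
group whose space function, and the logarithm of whose Dehn function, are equivalent to
$f(n)$. We give a short self-contained proof. The overgroup is built from a free abelian
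group and $H$ by three HNN extensions, and its space function is estimated by applying
Britton's lemma to each of them.
\end{abstract}

\section{Introduction}\label{intro}

A word that is trivial in a finitely presented group can be erased by means of the defining
relations. The Dehn function measures the time this takes, and the space function measures
the memory. This paper concerns the embedding theorem that links the second of these
functions with the space complexity of the word problem.

We write $\|w\|$ for the length of a word $w$, and $\equiv$ for letter-by-letter equality.
Fix a finite group presentation. A \emph{rewriting} acts on finite sequences of words. In
one step it may insert or delete a subword $aa\iv$ or $r^{\pm1}$ ($a$ a letter, $r$ a
relator), shift a word cyclically, cut a word in two, or discard an empty word. Let
$\spa(w)$ be the least $N$ such that $(w)$ can be rewritten to the empty sequence with the
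total length of the words never exceeding $N$. This number is finite exactly when $w=1$ in
the presented group $G$. The \emph{space function} $S_G(n)$ is the maximum of $\spa(w)$ over
such words with $\|w\|\le n$. It was introduced by Bridson and Riley \cite{BR} as the
fragmenting free filling length. The \emph{Dehn function} $\delta_G(n)$ is the least number
of cells that suffices for a van Kampen diagram of each of these words.

For non-decreasing functions, $f\preceq g$ means that $f(n)\le Cg(Cn)+Cn$ for some positive
integer $C$ and all $n\ge1$, and $f\sim g$ means that $f\preceq g\preceq f$. Up to $\sim$,
the functions $S_G$ and $\delta_G$ do not depend on the finite presentation. By
\cite[Theorem C]{BR}, there is a constant $C$ such that
\begin{equation}\label{exp}
\delta_G(n)\le C^{S_G(n)} .
\end{equation}

\begin{theorem}[Olshanskii {\cite[Theorem 1.2]{O}}]\label{main}
Suppose that a deterministic Turing machine of space complexity $f(n)$ solves the word
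problem of a finitely generated group $H$. Then $H$ embeds in a finitely presented group $G$
such that
$$S_G(n)\sim\log\delta_G(n)\sim f(n).$$
\end{theorem}

\begin{cy}[\cite{O}]\label{pspace}
The word problem of a finitely generated group is in $PSPACE$ if and only if the group
embeds in a finitely presented group with polynomial space function.
\end{cy}

Theorem \ref{main} refines Higman's embedding theorem \cite{H}. Its counterpart for time is
due to Birget, Olshanskii, Rips and Sapir \cite{BORS}, and its counterpart for semigroups to
Olshanskii \cite{O2}. A simulation of Turing machines by groups in linear space was given
earlier by Stillwell \cite{St}. Birget \cite{Bi} conjectured an analogue for ordinary
filling length, where shifts and cuts are forbidden. We make no claim about that conjecture.

The only previous proof of Theorem \ref{main} known to us is the one in \cite{O}. It turns
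the Turing machine into an $S$-machine and composes it with an adding machine to exclude
non-positive words. The hub relation has at least $40$ sectors. The space function is then
bounded by surgery on van Kampen diagrams, which requires mirror copies and replicas of
sectors and a modified length function.

We need none of this. Configurations will be integer vectors, and commands will be partial
affine maps. Written out in the generators of $\Z^m$, a configuration is exponentially long,
but one more stable letter lets us write it in binary. Binary words can be manipulated by
counting. This takes exponential time, which is harmless when only space is measured. The
main point is Lemma \ref{factor}. It says that the elements of a certain subgroup factor,
with linear loss of length, into pieces that each involve a single configuration. It takes
the place of the diagram surgery, and its proof is a comparison of two paths in a tree.

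Most of the ingredients are known. Encoding a machine by affine maps, and those by stable
letters, is the method of Aanderaa and Cohen \cite{AC}. Our last HNN extension is Higman's
rope trick (see \cite[Lemma IV.7.6]{LS} or \cite{FFZ}). Bridson and Riley \cite{BR} used
binary shortcuts to bound space functions. Four ideas come from \cite{O} and the work of
Olshanskii and Sapir on which it builds: padding a machine with a reserve of squares, running
two copies of it (the two-disc scheme), slowing it down exponentially, and repeating a
configuration several times in one relation. Our contribution is the way these are combined,
together with Lemma \ref{factor}, which shows that three repetitions suffice. Besides the
facts on $S_G$ and $\delta_G$ quoted above, the proof of the theorem uses only Britton's
lemma, the Bass--Serre tree and van Kampen's lemma.

\section{Machines}\label{mach}

In this section the Turing machine is replaced by a finite set of partial affine maps. Later
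we use only Lemma \ref{machine}.

\subsection{Definitions}

Let $A$ be a finite generating set of $H$, and let $M$ be a deterministic Turing machine
accepting exactly the words over $A^{\pm1}$ that are trivial in $H$. Let $\spa_M(u)$ be the
space it uses on input $u$. Following \cite{O}, we let $f(n)$ be the maximum of $\spa_M(u)$
over the accepted words with $\|u\|\le n$.

The convention in which $M$ always halts and the maximum is taken over all inputs reduces to
this one. Indeed, let a new machine run $M$ on the first half of its input, ignore the
answer, and then run $M$ on the whole input. It accepts every word $uu\iv$, so its complexity
on accepted inputs is equivalent to that of $M$ on all inputs.

Constants implied by $O(\cdot)$ depend only on $M$. We say that a quantity is $\preceq f(n)$
if it is at most $Cf(Cn)+Cn$ for such a constant $C$.

Let $V=\Z^m$. For $v\in V$, let $|v|_1$ be the sum of the absolute values of the coordinates,
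and put $\ell(v)=\lceil\log_2(2+|v|_1)\rceil$. A \emph{rule} $\theta$ is a bijection between
two cosets in $V$ of the form
$$v_\theta+v\ \mapsto\ v'_\theta+\lambda_\theta(v)\qquad(v\in U_\theta),$$
where $\lambda_\theta\colon U_\theta\to U'_\theta$ is an isomorphism between subgroups of
$V$, of any rank. The inverse map $\theta\iv$ is a rule with data $v'_\theta$, $v_\theta$,
$\lambda_\theta\iv$.

Let $\Theta$ be a finite set of rules, and let $\Phi$ be the free group with basis $\Theta$.
For a word $h$ over $\Theta^{\pm1}$, we write $c\cdot h$ for the result of applying its
letters to $c\in V$ from left to right, when this is defined. The \emph{edges}
$c\to c\cdot\theta$ ($\theta\in\Theta^{\pm1}$) make $V$ a graph, and $\CC$ denotes the
connected component of $0$. Along an edge, $\ell$ changes by $O(1)$.

\subsection{The machine associated with $H$}

\begin{lemma}\label{machine}
There exist $m$, a finite set of rules $\Theta$, a homomorphism $\phi$ from $\Phi$ to the free
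group on $A$, and words $p(c)$ over $A^{\pm1}$ $(c\in\CC)$, with $\|p(c)\|=O(\ell(c))$ and
$p(0)\equiv1$, such that the following hold.
\begin{itemize}
\item[(a)] For every edge $c\to c\cdot\theta$ of $\CC$ we have
$p(c)=\phi(\theta)\,p(c\cdot\theta)$ in $H$. We call the edge \emph{free} if this equality
holds in the free group.
\item[(b)] Every $c\in\CC$ is joined to $0$ by a path of free edges whose vertices $c'$ all
satisfy $\ell(c')\preceq f(\ell(c))$.
\item[(c)] For every word $u$ trivial in $H$, there is an edge $c\to c\cdot\theta$ of $\CC$
with
$$p(c)\equiv u,\qquad \phi(\theta)=1,\qquad p(c\cdot\theta)\equiv1,\qquad
\ell(c)=O(\|u\|+1),$$
such that the distance from $c$ to $0$ in $\CC$ is at least $2^{\spa_M(u)}$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Stacks.} We first pass to a deterministic machine $M_1$ with finitely many stacks. An
instruction changes the state and either pushes a given letter on a given stack, or pops a
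given letter (which must be on top), or checks that a given stack is empty. The first stack
has alphabet $A^{\pm1}$, and no instruction pushes on it. The \emph{start} configuration for
$u$ has the start state, the word $u$ on the first stack (read from the top), and the other
stacks empty. The \emph{final} configuration has the final state and all stacks empty. No
instruction applies to it.

The machine $M_1$ moves $u$ to its working stacks and simulates $M$, using two stacks for
each tape and recording the number of squares that $M$ needs. If $M$ accepts, then $M_1$ runs
a binary counter with that many digits through all its values, empties the stacks, and enters
the final state. Thus the start configuration for $u$ leads to the final one if and only if
$u=1$ in $H$. In that case the run takes at least $2^{\spa_M(u)}$ steps, and the stacks never
hold more than $O(\spa_M(u)+\|u\|+1)$ letters.

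\emph{Rules.} Add to each configuration a \emph{mode}, $0$ or $1$, and a further stack of
identical \emph{tokens}. The \emph{size} of a configuration is its total number of letters
and tokens. Each instruction gives two rules, one for each mode, and they keep the mode. If
the instruction pushes a letter, the rule also pops a token. If it pops a letter, the rule
also pushes a token. So these rules preserve size.

Call a configuration \emph{terminal} if the underlying configuration of $M_1$ is a start
configuration or the final one. We add rules that apply only to terminal configurations and
either push one token or switch the mode from $1$ to $0$. Both ends of the resulting edges
are terminal.

Put $\phi(\theta)=a$ if $\theta$ pops the letter $a$ from the first stack in mode $1$, and
$\phi(\theta)=1$ for the other rules. Let $p(c)$ be the word on the first stack if $c$ is in
mode $1$, and the empty word in mode $0$. Then all edges are free, except possibly the mode
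switches at start configurations.

\emph{Vectors.} Number the states so that the final state is $0$. Choose $\mu$ large enough
to identify the letters and the token with digits from $\{1,\dots,\mu-1\}$. Encode a stack
$a_0a_1\dots a_j$, with $a_0$ on top, by $\sum a_i\mu^i$. A configuration becomes a vector
whose coordinates are the state, the mode and the stacks. The final configuration in mode $0$
without tokens becomes $0$. For any configuration $c$, the number $\ell(c)$ is within a
constant factor of its size plus one.

Pushing $a$ is the map $y\mapsto\mu y+a$ from $\Z$ onto $a+\mu\Z$, and popping $a$ is its
inverse. Testing or changing the state or the mode, and testing a stack for emptiness, are
maps between one-point cosets. An untouched coordinate carries the identity map of $\Z$. So
our rules are rules in the affine sense. Each of them, and each inverse, applies to the code
of a configuration exactly when it applies to the configuration, and then the result is again
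a code. Hence $\CC$ consists of configurations.

\emph{Verification.} Let $T(c)\le\infty$ be the number of steps $M_1$ needs to reach the final
configuration from the one underlying $c$. An edge either keeps the underlying configuration,
or performs or undoes one step of $M_1$. As $M_1$ is deterministic, $T$ changes by at most $1$
along an edge. So $T(c)$ is at most the distance from $c$ to $0$, and it is finite on $\CC$.
Therefore every start configuration in $\CC$ has an input that is trivial in $H$. This proves
(a).

For (b), follow any path from $c$ to $0$ as far as its first terminal vertex. This part uses
only rules coming from instructions, so it is free and preserves size. If we have reached a
start configuration, its input $u$ is trivial in $H$ and $\|u\|=O(\ell(c))$. Add tokens, if
necessary, until the size suffices for the run of $M_1$ on $u$, and perform that run. At the
final configuration, remove the tokens and, if necessary, switch the mode. All these edges
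are free, and all sizes are $\preceq f(\ell(c))$.

For (c), let $c$ be the start configuration for $u$ in mode $1$ without tokens, and let
$\theta$ be the mode switch. The path just described shows that $c\in\CC$, and
$T(c)\ge2^{\spa_M(u)}$.
\end{proof}

\section{Groups and trees}\label{groups}

We now construct the group $G$. We write $|g|_E$ for word length in a finitely generated group
$E$, and $g^h$ for $h\iv gh$. When used as words, elements of free groups are freely reduced.

\subsection{Britton reductions}

Let $E$ be an HNN extension of a finitely generated group $B$ with finitely many stable
letters. A \emph{pinch} is an expression $y\iv zy$, where $y$ is a stable letter or its
inverse, and $z$ lies in the associated subgroup that $y$ conjugates into $B$. We recall the
standard facts \cite[\S IV.2]{LS}. The group $B$ embeds in $E$. An expression for an element
of $B$ that involves stable letters contains a pinch (Britton's lemma). An expression without
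pinches has the least number of stable letters among all expressions for the same element.

Suppose that for each element $g$ of the associated subgroups we have fixed a word $[g]$ in
the generators of $E$ representing $g$. A \emph{base word} is a concatenation of such words
and of generators of $B$ and their inverses.

\begin{lemma}\label{britton}
Assume that $\|[g]\|\le C|g|_E$ for all these $g$, where $C\ge1$. Then any word $w$
representing an element of $B$ can be turned into a base word, through words of length at
most $C\|w\|$, by steps of the form $y\iv zy\to[g]$. Here $z$ is a base word, and $y\iv zy$ is
a pinch equal to $g$.
\end{lemma}

\begin{proof}
Treat the words $[g]$ already produced as elements of $B$. As long as one of the original
stable letters remains, Britton's lemma provides a further step. At each stage the current
word results from $w$ by replacing some disjoint subwords $w'$ with words $[g]$, where $w'=g$
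in $E$. For each of them, $\|[g]\|\le C|g|_E\le C\|w'\|$.
\end{proof}

\subsection{Simulation of the rules}

Write $V$ multiplicatively, with basis $x_1,\dots,x_m$, and put
$x^v\equiv x_1^{v_1}\cdots x_m^{v_m}$. The first extension $\Gamma$ has base $V$, stable
letters $s$ and $\theta\in\Theta$, and relations
\begin{equation}\label{rel1}
x_ix_j=x_jx_i,\qquad s\iv x_is=x_i^2,\qquad \theta\iv x^v\theta=x^{\lambda_\theta(v)},
\end{equation}
where $v$ runs over a basis of $U_\theta$. Killing $V$ and $s$ gives a retraction
$\pi\colon\Gamma\to\Phi$. Define a homomorphism $\sigma\colon\Phi\to\Gamma$ by
$\sigma(\theta)=x^{-v_\theta}\theta x^{v'_\theta}$. This formula then holds for
$\theta\in\Theta\iv$ as well. Since $\pi\sigma$ is the identity, $\sigma$ is injective.

The second extension $K$ has base $\Gamma$, stable letter $t$, and relations
\begin{equation}\label{rel2}
t\theta t\iv=\sigma(\theta)\qquad(\theta\in\Theta).
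\end{equation}
We extend $\pi$ to $K$ by $\pi(t)=1$. It does not increase lengths. Put $t_c=x^ct$ for
$c\in V$. Relation (\ref{rel2}) says that $\theta$ conjugates $t_{v_\theta}$ to
$t_{v'_\theta}$. Together with (\ref{rel1}), this gives
\begin{equation}\label{step}
\theta\iv t_c\,\theta=t_{c\cdot\theta}\qquad\text{whenever $c\cdot\theta$ is defined.}
\end{equation}

The \emph{binary word} $[v]$ representing $x^v$ is defined as follows. The word $[0]$ is
empty. For $v\ne0$, let $v^*$ be $v/2$ with each coordinate rounded towards zero, and put
$$[v]\equiv x^{\varepsilon}s\iv[v^*]s,\qquad\text{where }\varepsilon=v-2v^*\in\{0,\pm1\}^m.$$
Clearly $\|[v]\|=O(\ell(v))$.

\begin{lemma}\label{lengths}
We have $\ell(v)=O(|x^v|_\Gamma)$ for $v\ne0$, and $|g|_\Gamma=O(|g|_K)$ for $g\in\Gamma$.
The hypothesis of Lemma \ref{britton} holds for $\Gamma$ with the binary words, and for $K$
with the words $h$ and $\sigma(h)$ $(h\in\Phi)$.
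\end{lemma}

\begin{proof}
Take a word of length $n$ for $x^v$ and remove its pinches, keeping the elements of $V$ as
vectors. There are at most $n$ pinches, and each multiplies the sum of the norms of these
vectors by at most a constant $C\ge1$. So $|v|_1\le nC^n$, which proves the claims about
$\Gamma$.

If $g$ is $h$ or $\sigma(h)$, then $\|h\|=\|\pi(g)\|\le|g|_K$. So Lemma \ref{britton} applies
to $K$. Its base words are words in the generators of $\Gamma$, whence
$|g|_\Gamma=O(|g|_K)$ for all $g\in\Gamma$.
\end{proof}

\begin{lemma}\label{simul}
Let $h\in\Phi$.
\begin{itemize}
\item[(a)] There are $c\in\CC$ and $h''\in\Phi$ such that $t^h=t_c^{h''}$ and
$\|h''\|+\ell(c)=O(|t^h|_K)$.
\item[(b)] If $t^h=t_v$ for some $v\in V$, then $0\cdot h$ is defined and equals $v$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $h\equiv h'h''$, where $h'$ is the longest prefix for which $c=0\cdot h'$ is defined. By
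(\ref{step}), $t^h=t_c^{h''}$, and so
\begin{equation}\label{tail}
t^ht\iv=(h'')\iv x^c\,\sigma(h'')\in\Gamma .
\end{equation}
Since $h''$ is reduced, a pinch on the right-hand side could only occur in the middle. There
we find $\theta\iv x^{c-v_\theta}\theta$, where $\theta$ is the first letter of $h''$. This is
not a pinch, because $c\cdot\theta$ is undefined.

If $t^h=t_v$, then the element (\ref{tail}) lies in $V$, so $h''$ is empty and $c=v$. This is
(b). In general, the absence of pinches and Lemma \ref{lengths} give
$2\|h''\|\le|t^ht\iv|_\Gamma=O(|t^h|_K)$. Now (\ref{tail}) gives $|x^c|_\Gamma=O(|t^h|_K)$,
and (a) follows from Lemma \ref{lengths}.
\end{proof}

Let $\Lambda$ be the centralizer of $t$ in $\Phi$. If $h\in\Lambda$, then $0\cdot h=0$ by
Lemma \ref{simul}(b). Applying Lemma \ref{machine}(a) along this loop, we obtain
\begin{equation}\label{loops}
\phi(h)=1\text{ in }H\qquad(h\in\Lambda).
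\end{equation}

\subsection{Construction of the embedding}

Put $\bar h\equiv t^3ht^{-3}$ for $h\in\Phi$. Let $D\le K$ be generated by all $\theta$ and
$\bar\theta$ ($\theta\in\Theta$). Every $g\in D$ is a product
\begin{equation}\label{prod}
g=h_0\bar h_1h_2\cdots\bar h_{2r-1}h_{2r}=h_0\,t^3\,h_1\,t^{-3}\,h_2\cdots t^{-3}\,h_{2r}
\qquad(h_j\in\Phi).
\end{equation}
If $h_j\in\Lambda$ and $0<j<2r$, then $h_j=\bar h_j$. So this factor can be merged with its two
neighbours, which decreases $r$. Merging does not increase $\sum\|h_j\|$. By (\ref{loops}), it
does not change the value of $\phi(h_0h_2\cdots h_{2r})$ in $H$. We call the product
\emph{normal} if no merging is possible.

The Bass--Serre tree of $K$ has the cosets $g\Gamma$ as vertices and the cosets $g\Phi$ as
edges. The edge $g\Phi$ joins $gt\iv\Gamma$ to $g\Gamma$ (see \cite{Se}). A word traces a path
starting at $\Gamma$: after a prefix $g$, a letter $t$ crosses the edge $gt\Phi$, and a letter
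$t\iv$ crosses $g\Phi$. In either case the edge, as a coset, contains the prefix that ends
just before or just after this letter.

Put $\epsilon_j=(-1)^{j+1}$. Let $g_j$ be the part of the right-hand side of (\ref{prod}) that
precedes the $j$-th power $t^{3\epsilon_j}$.

\begin{lemma}\label{geod}
If the product (\ref{prod}) is normal, then the geodesic from $\Gamma$ to $g\Gamma$ consists of
the edges $g_jt^{\epsilon_j}\Phi$ and $g_jt^{2\epsilon_j}\Phi$, for $j=1,\dots,2r$, in this
order.
\end{lemma}

\begin{proof}
For odd $j$, the last edge crossed by the $j$-th power is $g_jt^3\Phi=g_{j+1}\Phi$, and the next
power begins by crossing it back. Deleting these backtracks leaves the listed edges. Two
consecutive listed edges can coincide only if $t^{\epsilon_j}h_jt^{-\epsilon_j}\in\Phi$ for
some $0<j<2r$. Applying $\pi$, we see that this element would be $h_j$. Then $h_j\in\Lambda$,
contrary to normality.
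\end{proof}

In particular, a normal product equals $1$ only if $r=0$ and $h_0=1$. Hence
$g\mapsto\phi(h_0h_2\cdots h_{2r})$ is a well-defined homomorphism $\psi\colon D\to H$. The map
$g\mapsto g\psi(g)$ embeds $D$ in $K\times H$, so we can form the third extension
$$G=\langle\,K\times H,\ k\mid k\iv gk=g\psi(g)\ \ (g\in D)\,\rangle .$$
It contains $H$, and killing $H$ and $k$ retracts it onto $K$.

Let $\PP$ be the finite presentation with generators $x_1,\dots,x_m$, $s$, $\Theta$, $t$, $A$,
$k$, and relations (\ref{rel1}), (\ref{rel2}) and
\begin{equation}\label{rel3}
ay=ya,\qquad k\iv\theta k=\theta\phi(\theta),\qquad k\iv\bar\theta k=\bar\theta ,
\end{equation}
where $a\in A$, $\theta\in\Theta$, and $y$ runs over the generators of $K$. Adding the
relations of $H$ to $\PP$ gives a presentation of $G$. Lemma \ref{disc} will show that they
are redundant.

\section{Comparison of paths in the tree}\label{compare}

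This section contains two facts about $D$. The first gives the upper bound in Theorem
\ref{main}, and the second gives the lower bound. For $c\in V$, put
$$d_c\equiv([c]t)^3t^{-3}.$$
This word has length $O(\ell(c))$ and represents $t_c^3t^{-3}$. By (\ref{step}),
\begin{equation}\label{dstep}
d_c=\theta\,d_{c\cdot\theta}\,\bar\theta\iv\qquad\text{whenever $c\cdot\theta$ is defined.}
\end{equation}
Since $d_0=1$, it follows that $d_c\in D$ for $c\in\CC$.

\begin{lemma}\label{factor}
Every $g\in D$ is represented by a word $\hat g$ of length $O(|g|_K)$ that is a concatenation
of words $\theta^{\pm1}$, $\bar\theta^{\pm1}$ and $d_c^{\pm1}$ $(\theta\in\Theta,\ c\in\CC)$.
\end{lemma}

\begin{proof}
Take a normal product (\ref{prod}) for $g$, and a shortest word $w$ for $g$ in the generators
of $K$. The path traced by $w$ must cross the edges listed in Lemma \ref{geod}, and it first
crosses them in that order. Therefore
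$$w\equiv w_0z_1w_1\cdots z_{2r}w_{2r},$$
where the prefixes ending just before and just after $z_j$ represent
$g_jt^{\epsilon_j}\alpha_j$ and $g_jt^{2\epsilon_j}\beta_j$, respectively, for some
$\alpha_j,\beta_j\in\Phi$. Thus $z_j=\alpha_j\iv t^{\epsilon_j}\beta_j$, and so
$$(t^{\alpha_j})^{\epsilon_j}=z_j\,\pi(z_j)\iv,\qquad |t^{\alpha_j}|_K\le2\|z_j\| .$$

Let $\alpha_0=\alpha_{2r+1}=1$, let $z_0$ be empty, and put
$\gamma_j=\alpha_j\iv h_j\alpha_{j+1}$. The prefix of $w$ before $z_j$ has image
$h_0\cdots h_{j-1}\alpha_j$ under $\pi$, and $\pi(w)=h_0\cdots h_{2r}$. Hence
$\gamma_j=\pi(z_jw_j)$ and $\sum\|\gamma_j\|\le\|w\|$. By (\ref{prod}),
$$g=\gamma_0\,(t^{\alpha_1})^3\,\gamma_1\,(t^{\alpha_2})^{-3}\,\gamma_2\cdots
(t^{\alpha_{2r}})^{-3}\,\gamma_{2r}.$$

Apply Lemma \ref{simul}(a) to each $t^{\alpha_j}$, and absorb the conjugators into the
neighbouring $\gamma$'s. We get $c_j\in\CC$ and $\eta_j\in\Phi$ with
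$\sum\|\eta_j\|+\sum\ell(c_j)=O(\|w\|)$ and
$$g=\eta_0\,t_{c_1}^3\,\eta_1\,t_{c_2}^{-3}\,\eta_2\cdots t_{c_{2r}}^{-3}\,\eta_{2r}
=\eta_0\,d_{c_1}\,\bar\eta_1\,d_{c_2}\iv\,\eta_2\cdots d_{c_{2r}}\iv\,\eta_{2r}.$$
It remains to spell each $\bar\eta_j$ as a product of words $\bar\theta^{\pm1}$.
\end{proof}

This proof explains the exponent $3$. One letter of each power $t^{\pm3}$ is lost in a
backtrack, and two survive. The part of $w$ between the two survivors is long enough to pay for
the configuration $c_j$.

\begin{lemma}\label{far}
Let $c\in V$. If $d_c$ equals a product of $N$ factors $\theta^{\pm1}$, $\bar\theta^{\pm1}$,
then $c$ is joined to $0$ by a path of length at most $N$.
\end{lemma}

\begin{proof}
We may assume that $c\ne0$, so that $x^c\notin\Phi$. Then the path traced by
$x^ct\,x^ct\,x^ct^{-2}=d_c$ does not backtrack, and its first edge is $t_c\Phi$. Merging turns
the given product into a normal product (\ref{prod}) with $\|h_0\|\le N$. By Lemma \ref{geod},
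$r\ge1$ and $t_c=h_0t\alpha$ for some $\alpha\in\Phi$. Applying $\pi$ gives $\alpha=h_0\iv$. So
$c=0\cdot h_0\iv$ by Lemma \ref{simul}(b).
\end{proof}

\section{Spaces of words}\label{spaces}

We now bound the spaces of words in $\Gamma$, $K$, $H$ and $G$, in this order. All spaces are
measured in the presentation $\PP$.

\subsection{Upper bounds}

The \emph{cost} of an equality $z=z'$ between words is $\spa(z(z')\iv)$. Space is invariant
under cyclic shifts and inversion, so $z'=z$ and $z\iv=(z')\iv$ have the same cost as $z=z'$. A
\emph{chain} is a sequence of words, each obtained from the previous one by a cyclic shift or
by replacing a subword $z$ with a word $z'$. The cost of such a replacement is that of $z=z'$.
Chains can be reversed. The next lemma will be used without further mention. Its bounds do not
depend on the number of steps.

\begin{lemma}\label{chain}
Suppose that a chain leads from $w$ to $w'$ through words of length at most $N$, and that each
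replacement costs at most $N'$. Then $\spa(w)\le\max(N+N',\spa(w'))$. If the chain has no
cyclic shifts, then $w=w'$ costs at most $2N+N'$.
\end{lemma}

\begin{proof}
To pass from $uzu'$ to $uz'u'$, insert $(z')\iv z'$ after $z$, shift cyclically, and cut. This
gives the pair $(z(z')\iv,\ z'u'u)$. Erase the first word and shift the second one back. The
total length stays at most $N+N'$, which proves the first claim. For the second, apply the same
replacements to $w(w')\iv$ and then cancel.
\end{proof}

\begin{lemma}\label{linear}
If a word $w$ in the generators of $K$ is trivial in $K$, then $\spa(w)=O(\|w\|)$.
\end{lemma}

\begin{proof}
(1) \emph{If $\pm e$ is a standard basis vector, then $x^e[v]=[v+e]$ costs $O(\ell(v))$.}
This is binary carrying. If $v=0$ or $v+e=0$, the equality is a free one. Otherwise write
$v=\varepsilon+2v^*$ and $v+e=\varepsilon'+2(v+e)^*$. The vector $e'=(v+e)^*-v^*$ is $0$ or
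$e$, and a replacement of bounded cost gives
$$x^e[v]\equiv x^ex^{\varepsilon}s\iv[v^*]s\ \to\ x^{\varepsilon'}s\iv x^{e'}[v^*]s .$$
If $e'=0$, we are done. If not, continue with the subword $x^e[v^*]$. All the words have length
$O(\ell(v))$. By iteration, (1) also holds for $e$ in any fixed finite subset of $V$.

(2) \emph{The equality $[v][v']=[v+v']$ costs $O(\ell(v)+\ell(v'))$.}
Consider the word $[v][v'][v+v']\iv$. Insert $x^{-e}x^e$ and shift, so that $x^e$ stands at the
beginning and $x^{-e}$ at the end. Two applications of (1) give the word of the same form with
$v+e$ in place of $v$. In this way we move $v$ to $0$, decreasing $|v|_1$ at each step. The
last word is freely trivial.

(3) \emph{Let $y$ be a stable letter of $\Gamma$ or its inverse, inducing $\lambda\colon U\to
U'$. Then $y\iv[v]y=[\lambda(v)]$ costs $O(\ell(v))$ for $v\in U$.}
Argue as in (2) with the word $[v]y[\lambda(v)]\iv y\iv$, taking $\pm e$ from a fixed basis of
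$U$ and using the replacement $y\iv x^{-e}\to x^{-\lambda(e)}y\iv$. Such steps lead from $v$ to
$0$ through vectors of norm $O(|v|_1)$.

(4) \emph{The lemma holds for words in the generators of $\Gamma$.}
Let $z$ be a base word for $\Gamma$ representing $x^v$. Merge its factors from right to left,
using (1) and (2). By Lemma \ref{lengths}, a suffix of length $j$ becomes a binary word of
length $O(j)$. So $z=[v]$ costs $O(\|z\|)$. By (3), each step in Lemma \ref{britton} therefore
has cost linear in its length. So does the erasure of the final base word.

(5) Now apply Lemma \ref{britton} to $K$. By (4), an equality between base words has linear
cost. In a pinch $tzt\iv$ or $t\iv zt$, replace $z$ by the word $h$ or $\sigma(h)$,
respectively, where $h=\pi(z)$. Pass $t$ through it by (\ref{rel2}), one rule at a time, and
replace the result by its chosen word. All of this costs $O(\|z\|+1)$. The final base word is
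erased by (4).
\end{proof}

The next lemma is the only place in the upper bound where computations are carried out.

\begin{lemma}\label{disc}
\begin{itemize}
\item[(a)] For $c\in\CC$, the equality $k\iv d_ck=d_c\,p(c)$ has cost $\preceq f(\ell(c))$.
\item[(b)] If a word $u$ over $A^{\pm1}$ is trivial in $H$, then $\spa(u)\preceq f(\|u\|)$.
\end{itemize}
In particular, $\PP$ is a presentation of $G$.
\end{lemma}

\begin{proof}
For a word $u$ over $A^{\pm1}$, put $W(c,u)\equiv k\iv d_c\,k\,u\iv d_c\iv$. Let
$c'=c\cdot\theta$. Using (\ref{dstep}), then (\ref{rel3}), and then a cyclic shift and
(\ref{rel3}) again, we obtain a chain
\begin{equation}\label{move}
\begin{aligned}
W(c,u)\ &\to\ k\iv\theta\,d_{c'}\,\bar\theta\iv\,k\,u\iv\,\bar\theta\,d_{c'}\iv\,\theta\iv\\
&\to\ \theta\phi(\theta)\,k\iv d_{c'}\,k\,u\iv d_{c'}\iv\,\theta\iv
\ \to\ W(c',\phi(\theta)\iv u).
\end{aligned}
\end{equation}
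By Lemma \ref{linear}, its lengths and costs are $O(\ell(c)+\|u\|)$.

(a) If the edge is free, then (\ref{move}) and free cancellations lead from $W(c,p(c))$ to
$W(c',p(c'))$, with lengths and costs $O(\ell(c))$. Follow the path given by Lemma
\ref{machine}(b). We arrive at $W(0,1)$, which is freely trivial.

(b) We may assume that $u$ is non-empty. Take the edge $c\to c'$ given by Lemma
\ref{machine}(c). By (a), both $W(c,u)$ and $W(c',1)$ have space $\preceq f(\|u\|)$. So does
$W(c',u)$, by (\ref{move}) read backwards. Hence all the costs in the chain
$$u\ \to\ d_{c'}\iv d_{c'}u\ \to\ d_{c'}\iv k\iv d_{c'}k\ \to\ d_{c'}\iv d_{c'}\ \to\ 1$$
are $\preceq f(\|u\|)$, and its words have length $O(\|u\|)$.
\end{proof}

\begin{lemma}\label{upper}
We have $S_G\preceq f$.
\end{lemma}

\begin{proof}
A word of length at most $n$ that is trivial in $K\times H$ has space $\preceq f(n)$. Indeed,
we can sort its letters by (\ref{rel3}) and apply Lemmas \ref{linear} and \ref{disc}(b).

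For $g\in D$, take the word $\hat g$ from Lemma \ref{factor}. Let $\tilde g$ be obtained from it
by the substitutions
$$\theta\mapsto\theta\phi(\theta),\qquad\bar\theta\mapsto\bar\theta,\qquad
d_c\mapsto d_c\,p(c).$$
Since $\|p(c)\|=O(\ell(c))$, both words have length $O(|g|_K)$. (The factors $d_0$ are trivial
and may be omitted. For $c\ne0$ we have $\ell(c)=O(\|d_c\|)$ by Lemma \ref{lengths}.) Pass $k$
through $\hat g$ one factor at a time, using (\ref{rel3}) and Lemma \ref{disc}(a). This shows
that
\begin{equation}\label{kpinch}
k\iv\hat g\,k=\tilde g\quad\text{holds in $G$ and has cost}\ \preceq f(|g|_K+1).
\end{equation}
In particular, $\tilde g$ represents $g\psi(g)$.

The retraction $G\to K$ sends both $g$ and $g\psi(g)$ to $g$. So $|g|_K$ is at most the length
in $G$ of either element. Thus Lemma \ref{britton} applies to $G$, with chosen words $\hat g$
and $\tilde g$. Its base words are words in the generators of $K\times H$.

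Let $w=1$ in $G$ and $\|w\|\le n$. Lemma \ref{britton} turns $w$ into a base word through words
of length $O(n)$. In a pinch $k\iv zk$ or $kzk\iv$, we replace $z$ by $\hat g$ or $\tilde g$,
respectively, where $|g|_K\le\|z\|$. Then we apply (\ref{kpinch}) and replace the result by its
chosen word. By the first paragraph and (\ref{kpinch}), each of these replacements costs
$\preceq f(n)$. The final base word also has space $\preceq f(n)$.
\end{proof}

\subsection{Proofs of the main statements}

\begin{proof}[Proof of Theorem \ref{main}]
The group $G$ contains $H$, and it is finitely presented by Lemma \ref{disc}. By (\ref{exp}) and
Lemma \ref{upper}, $\log\delta_G\preceq S_G\preceq f$. It remains to show that
$f\preceq\log\delta_G$.

Given $n\ge1$, choose an accepted word $u$ with $\|u\|\le n$ and $\spa_M(u)=f(n)$. Let $c$ be
given by Lemma \ref{machine}(c). The word $k\iv d_cku\iv d_c\iv$ has length $O(n)$, and it is
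trivial in $G$ by Lemma \ref{disc}(a). Consider any van Kampen diagram for it over $\PP$. Every
cell with a $k$-edge has exactly two of them. So a band of such cells joins the two $k$-edges of
the boundary. Let $N$ be the number of its cells.

By (\ref{rel3}), the side of the band through the initial vertices of its $k$-edges is labelled
by a product of $N$ factors $\theta^{\pm1}$, $\bar\theta^{\pm1}$. This side has the same
endpoints as the boundary subpath $d_c$ between $k\iv$ and $k$. So the product equals $d_c$ in
$G$, and hence in $K$. Lemmas \ref{far} and \ref{machine}(c) give $N\ge2^{f(n)}$. Therefore
$\delta_G(Cn)\ge2^{f(n)}$ for a constant $C$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{pspace}]
One direction follows from Theorem \ref{main}. Conversely, if $S_G$ is bounded by a polynomial,
then a non-deterministic machine solves the word problem of $G$ in polynomial space by guessing
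a rewriting. By Savitch's theorem \cite{Sa} that $NPSPACE=PSPACE$, this problem is in $PSPACE$.
So is the word problem of every finitely generated subgroup of $G$.
\end{proof}

\begin{rk}
The same construction gives the realization theorem \cite[Theorem 1.4]{O}. For an arbitrary
deterministic machine $M$ of space complexity $f$, take $H=1$ and $A=\emptyset$, let the first
stack hold the input of $M$, and let $\phi$ and $p$ be trivial. For accepted $u$, the distance
and length estimates in Lemma \ref{machine}(c) are unchanged, and so
$S_G\sim\log\delta_G\sim f$. Let $c$ be the start configuration for any input $u$, in mode $1$
and without tokens. Then $u$ is accepted if and only if $c\in\CC$. By (\ref{dstep}) and Lemma
\ref{far}, this means that $d_c\in D$, that is, that $k\iv d_ckd_c\iv=1$ in $G$. If $\mu$ is a
power of $2$, this is a one-to-one linear time reduction to the word problem of $G$.
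\end{rk}

\begin{thebibliography}{99}

\bibitem{AC} S. Aanderaa and D. E. Cohen, \emph{Modular machines, the word problem for finitely
presented groups and Collins' theorem} and \emph{Modular machines and the
Higman--Clapham--Valiev embedding theorem}, in: Word Problems II, North-Holland, 1980, 1--16 and
17--28.

\bibitem{Bi} J.-C. Birget, \emph{Functions on groups and computational complexity}, Internat. J.
Algebra Comput. 14 (2004), 409--429.

\bibitem{BORS} J.-C. Birget, A. Yu. Olshanskii, E. Rips and M. V. Sapir, \emph{Isoperimetric
functions of groups and computational complexity of the word problem}, Ann. of Math. 156 (2002),
467--518.

\bibitem{BR} M. R. Bridson and T. R. Riley, \emph{Free and fragmenting filling length},
J. Algebra 307 (2007), 171--190.

\bibitem{FFZ} F. Fournier-Facio and M. C. B. Zaremsky, \emph{Finiteness properties and Higman's
rope trick}, arXiv:2607.21727.

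\bibitem{H} G. Higman, \emph{Subgroups of finitely presented groups}, Proc. Roy. Soc. London
Ser. A 262 (1961), 455--475.

\bibitem{LS} R. C. Lyndon and P. E. Schupp, \emph{Combinatorial Group Theory}, Springer, 1977.

\bibitem{O} A. Yu. Olshanskii, \emph{Space functions of groups}, Trans. Amer. Math. Soc. 364
(2012), 4937--4985; arXiv:1011.0118.

\bibitem{O2} A. Yu. Olshanskii, \emph{Space functions and complexity of the word problem in
semigroups}, arXiv:1111.1458.

\bibitem{Sa} W. J. Savitch, \emph{Relationships between nondeterministic and deterministic tape
complexities}, J. Comput. System Sci. 4 (1970), 177--192.

\bibitem{Se} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem{St} J. C. Stillwell, \emph{Efficient computation in groups and simplicial complexes},
Trans. Amer. Math. Soc. 276 (1983), 715--727.

\end{thebibliography}

\end{document}
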